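\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wt}{\vartriangleright}
\newcommand{\bt}{\blacktriangleright}
\renewcommand{\wp}{\diamond}
\newcommand{\bp}{\mathbin{\blacklozenge}}
\newcommand{\ot}{\otimes}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
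\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\LBA}{\mathrm{LBA}}
\newcommand{\QUE}{\mathrm{QUE}}
\newcommand{\PLBA}{\mathrm{PLBA}}
\newcommand{\PQUE}{\mathrm{PQUE}}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}
\title{\textbf{A quantization of the post-Lie and post-Hopf algebra correspondence and its second-order obstruction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1cm}

\begin{abstract}
\noindent
Rivezzi, Sciandra and Weber extended the Cartier--Milnor--Moore theorem to first-order deformations of post-Lie and post-Hopf products, with the Lie algebra and the Hopf algebra kept fixed. We let all structure maps vary, including the coproduct. In characteristic zero, we prove that arbitrary first-order deformations of connected cocommutative post-Hopf algebras are equivalent to first-order deformations of post-Lie algebras as post-Lie bialgebras. We obtain the same equivalence to all orders for the deformations whose action factors through a cocommutative quotient Hopf algebra. This gives a functorial quantization of the corresponding post-Lie bialgebras. The extra hypothesis cannot be dropped at second order: we construct a post-Lie bialgebra with no quantization modulo $\hbar^3$. It is a quotient of a quantizable one, so no system of compatibility identities characterizes quantizability.
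\end{abstract}

\tableofcontents

\section*{Introduction}

The notion of a post-Lie algebra goes back to work of B.~Vallette on Koszul duality \cite{Vallette}. It consists of a Lie algebra $\g$ with a second product $\wt$, whose left multiplications $D_x=x\wt(-)$ are derivations and represent the subadjacent bracket $[x,y]+x\wt y-y\wt x$. A construction of Guin and Oudom \cite{OG}, adapted to this setting in \cite{ELM}, extends $\wt$ to a product $\wp$ on $\U(\g)$. Y.~Li, Y.~Sheng and R.~Tang \cite{LST} axiomatized the result under the name of \emph{post-Hopf algebra}. In characteristic zero, $\U$ is an equivalence between post-Lie algebras and connected cocommutative post-Hopf algebras \cite{Catoire}, as in the Cartier--Milnor--Moore theorem.

A.~Rivezzi, A.~Sciandra and T.~Weber \cite{RSW} recently showed that this equivalence persists when $\wt$ and $\wp$ are replaced by $\wt+\hbar\bt$ and $\wp+\hbar\bp$, with $\hbar^2=0$. Their theorem has three restrictions: the deformation is of first order, the bracket and the Hopf structure do not move, and the Hopf algebra is cocommutative. They present it as a step towards a problem which they leave open, namely whether the Etingof--Kazhdan quantization of Lie bialgebras \cite{EK1,EK2} has a counterpart for post structures. They expect that a Lie bialgebra with a suitably compatible post-Lie product is the semiclassical limit of a topological post-Hopf algebra.

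To our knowledge, \cite{RSW} is the strongest result in this direction so far. Simultaneous deformations of the bracket and of $\wt$ are studied on the Lie side in \cite{LazST}. The non-cocommutative theories of \cite{Sciandra,Li} concern Hopf monoids in Yetter--Drinfeld modules, which obey different axioms, and \cite{LMT} treats the dual, commutative setting.

In this article we remove the three restrictions. We call a Lie bialgebra $(\g,\delta)$ with a post-Lie product a \emph{post-Lie bialgebra} if
\[
\delta\circ D_x=(D_x\ot\id+\id\ot D_x)\circ\delta\qquad\text{and}\qquad(D\ot D)\circ\delta=0 .
\]
Every semiclassical limit satisfies these conditions (Proposition~\ref{prop:limit}). Over a field, the second one says that $\delta$ vanishes modulo $\ker D$. We call $\g$ \emph{normal} if $\delta$ vanishes modulo a Lie ideal contained in $\ker D$. A post-Hopf algebra is \emph{normal} if its action on itself factors through a cocommutative quotient Hopf algebra. For a local ring $R$, let $\PQUE(R)$ be the category of all flat deformations over $R$ of connected cocommutative post-Hopf algebras. Let $\PLBA(R)$ be the category of flat post-Lie bialgebras whose cobracket vanishes over the residue field. Our results, in characteristic zero, are as follows.
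\begin{itemize}
\item[1)] For $R=\Bbbk[\hbar]/(\hbar^2)$, the categories $\PLBA(R)$ and $\PQUE(R)$ are equivalent (Theorem~\ref{thm:first}).
\item[2)] For every finite-dimensional local algebra $R$ with residue field $\Bbbk$, and for $R=\Bbbk[[\hbar]]$, their subcategories of normal objects are equivalent (Theorem~\ref{thm:main}). In particular, normal post-Lie bialgebras have a functorial quantization.
\item[3)] There is a post-Lie bialgebra with no quantization modulo $\hbar^3$, whichever deformation of the Hopf algebra one allows. It is a quotient of a post-Lie bialgebra which is quantizable to all orders (Theorem~\ref{thm:obstruction}).
\end{itemize}
Each of 1) and 2) contains the equivalence of \cite{RSW} as the first-order case with $\delta=0$ and constant bracket. Statement 2) confirms the expectation of \cite{RSW} when compatibility is taken to mean normality. Statement 3) shows that the order in 1) is optimal, and that the expectation fails for every notion of compatibility given by identities which hold in all semiclassical limits. The phenomenon is similar to T.~Willwacher's example of a zero of a Poisson structure which does not lift to a character \cite{Wil}, although we do not use that result. Our example is finitely presented but infinite-dimensional. We do not revisit the adjunction proved in \cite{RSW} over arbitrary fields.

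Section~\ref{sec:prelim} collects preliminaries. The two equivalences are proved in Section~\ref{sec:quant}, and the obstruction in Section~\ref{sec:obs}. Section~\ref{sec:outlook} lists questions that remain open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Bbbk$ is a field of characteristic zero, and $R$ is a finite-dimensional commutative local $\Bbbk$-algebra with maximal ideal $\m$ and residue field $\Bbbk$. The main examples are $R_n=\Bbbk[\hbar]/(\hbar^n)$. Linear maps and tensor products are over $R$. For a submodule $N\subseteq M$, we write $N^{[2]}$ for the image of $N\ot M\oplus M\ot N$ in $M\ot M$. This is the kernel of $M\ot M\to M/N\ot M/N$. Hopf algebras have structure maps $\mu,\eta,\Delta,\varepsilon,S$. We write $\Delta(a)=a_1\ot a_2$ and $x\wedge y=x\ot y-y\ot x$, and we denote convolution by $*$.

\subsection{Post-Lie algebras and post-Hopf algebras}

\begin{definition}[\cite{Vallette,LST}]
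A \textbf{post-Lie algebra} is a Lie algebra $\g$ with a bilinear product $x\wt y=D_x(y)$ such that each $D_x$ is a derivation and
\begin{equation}\label{eq:PL}
[D_x,D_y]=D_{[x,y]_\wt},\qquad\text{where }[x,y]_\wt=[x,y]+x\wt y-y\wt x .
\end{equation}
A \textbf{post-Hopf algebra} is a Hopf algebra $H$ with a coalgebra map $\wp:H\ot H\to H$, written $a\wp b=\alpha(a)(b)$, such that $\alpha:H\to\End(H)$ is convolution invertible and
\begin{align}
a\wp(bc)&=(a_1\wp b)(a_2\wp c),\label{eq:PH1}\\
\alpha(a)\alpha(b)&=\alpha(a\star b),\qquad\text{where }a\star b=a_1(a_2\wp b).\label{eq:PH2}
\end{align}
Morphisms are required to preserve all the operations.
\end{definition}

The bracket $[\cdot,\cdot]_\wt$ defines the \textbf{subadjacent Lie algebra} $\g_\wt$. In a post-Hopf algebra one has $\alpha(1)=\id$ and $a\wp1=\varepsilon(a)1$, see \cite[Lemma 2.3]{LST}.

A \textbf{biderivation} of $H$ is a derivation which is also a coderivation. A bialgebra $H$ is \textbf{conilpotent} if each element is killed by $(\id-\eta\varepsilon)^{\ot n}\Delta^{(n)}$ for large $n$, where $\Delta^{(n)}:H\to H^{\ot n}$ is the iterated coproduct. Over a field this means that $H$ is connected. If $H$ is conilpotent, every linear map $f$ from $H$ to an algebra with $f(1)=1$ has a convolution inverse and a convolution logarithm, both given by locally finite series.

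\begin{lemma}\label{lem:sym}
Let $(H,\wp)$ be a post-Hopf algebra. Then
\begin{equation}\label{eq:sym}
(a_1\wp b)\ot(a_2\wp c)=(a_2\wp b)\ot(a_1\wp c)
\end{equation}
for all $a,b,c\in H$. If $H$ is conilpotent, then $(\log\alpha)(a)$ is a biderivation for every $a\in H$.
\end{lemma}
\begin{proof}
Let $B',B''\in\Hom(H^{\ot3},H\ot H)$ send $a\ot b\ot c$ to $\varepsilon(c)(a\wp b)\ot1$ and $\varepsilon(c)1\ot(a\wp b)$. Define $C',C''$ by exchanging the roles of $b$ and $c$. These maps are convolution invertible, because $\wp$ is a coalgebra map into a Hopf algebra. Expanding $\Delta(a\wp(bc))$ in the two possible orders gives
\[
B'*C'*B''*C''=B'*B''*C'*C''.
\]
Hence $C'*B''=B''*C'$, which is \eqref{eq:sym}.

Define $\alpha',\alpha'':H\to\End(H\ot H)$ by $\alpha'(a)=\alpha(a)\ot\id$ and $\alpha''(a)=\id\ot\alpha(a)$. By \eqref{eq:sym} they commute under convolution, so $\log(\alpha'*\alpha'')=\log\alpha'+\log\alpha''$. The axioms give
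\[
\alpha(a)\circ\mu=\mu\circ(\alpha'*\alpha'')(a),\qquad\Delta\circ\alpha(a)=(\alpha'*\alpha'')(a)\circ\Delta .
\]
These relations pass to convolution powers and hence to logarithms, which proves the second claim.
\end{proof}

\subsection{Universal enveloping algebras}

Since $\mathbb{Q}\subseteq R$, symmetrization $\Sym(\g)\to\U(\g)$ is an isomorphism of coalgebras for every Lie $R$-algebra $\g$, whether or not it is free \cite{Cohn}. We use it to identify the two modules. In particular, $\g$ is the module of primitive elements of $\U(\g)$, and $\U(f)=\Sym(f)$ for a Lie morphism $f$. We write $\mu_0,\Delta_0$ for the product and coproduct of $\U(\g)$, and $\widehat\theta$ for the biderivation extending a derivation $\theta$ of $\g$.

We need the Cartier--Milnor--Moore theorem over $R$. The proof by the Eulerian idempotent \cite{Patras} applies, and we recall it.

\begin{lemma}\label{lem:CMM}
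A cocommutative conilpotent Hopf $R$-algebra $H$ is the enveloping algebra of its Lie algebra $\q$ of primitive elements.
\end{lemma}
\begin{proof}
Put $e=\log\id$. The coproduct is the convolution product of the two inclusions $H\to H\ot H$, and these commute. Taking logarithms shows that $e(H)\subseteq\q$. Then $\id=\exp e$ shows that symmetrization $\Sym(\q)\to H$ is surjective. The exponential of $e$ in $\Hom(H,\Sym(\q))$ is a left inverse of it. Indeed, $e(x^n)=\delta_{n,1}x$ for $x\in\q$, and the powers $x^n$ span $\Sym(\q)$.
\end{proof}

We next recall the construction of \cite{OG,ELM,LST}, in a form valid over $R$. Let $\g$ be a post-Lie algebra, and put $M_x(b)=xb+\widehat D_x(b)$ for $b\in\U(\g)$. By \eqref{eq:PL}, the operators $M_x$ define an action $u\cdot b$ of $\U(\g_\wt)$ on $\U(\g)$, and the operators $\widehat D_x$ define a second action $\rho$. The map $\phi(u)=u\cdot1$ is a coalgebra isomorphism $\U(\g_\wt)\to\U(\g)$, since the $M_x$ are coderivations and $\phi$ induces the identity on associated graded modules. Moreover $u\cdot b=\phi(u_1)\rho(u_2)(b)$. Hence $\alpha=\rho\circ\phi^{-1}$ satisfies $\phi(uv)=\phi(u)\star\phi(v)$ and makes $\U(\g)$ a post-Hopf algebra. We call its product $\wp$ the \textbf{Guin--Oudom extension} of $\wt$.

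The elements $M_{x^1}\cdots M_{x^n}(1)$ span $\U(\g)$, so this extension is characterized by
\begin{equation}\label{eq:GO}
\alpha(1)=\id,\qquad\alpha(M_xb)=\widehat D_x\circ\alpha(b).
\end{equation}
Two consequences of \eqref{eq:GO} will be used. First, $\alpha$ vanishes on the right ideal $(\ker D)\U(\g)$. Second, for a Lie morphism $f$, the map $\U(f)$ preserves $\wp$ if and only if $f$ preserves $\wt$.

\subsection{Quantization of Lie bialgebras}

Let $\LBA(R)$ be the category of Lie bialgebras $(\g,\delta)$ which are free over $R$ and satisfy $\delta\equiv0$ modulo $\m$. We write $\Der(\g,\delta)$ for the derivations $\theta$ of $\g$ with $\delta\theta=(\theta\ot\id+\id\ot\theta)\delta$. Let $\QUE(R)$ be the category of Hopf algebras $H$ which are free over $R$ and such that $H/\m H$ is connected and cocommutative. Such an $H$ is conilpotent, because $\m$ is nilpotent.

A \textbf{diagram} is a map between tensor powers of $\g$ obtained from brackets, cobrackets and permutations by compositions and tensor products. The symbol $O(\delta^c)$ denotes a map whose components, between tensor products of symmetric powers of $\g$, are rational linear combinations of diagrams with at least $c$ cobrackets, with coefficients independent of $\g$ and $R$.

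\begin{theorem}[{\cite[Theorem 1.2, Section 1.4 and Theorem 2.1]{EK2}; see also \cite{EE}}]\label{thm:EK}
There is an equivalence $\Q:\LBA(R)\to\QUE(R)$ such that $\Q(\g)=\U(\g)$ as a module, $\Q(f)=\U(f)$, and the product and coproduct of $\Q(\g)$ satisfy
\[
\mu=\mu_0+O(\delta),\qquad\Delta=\Delta_0+O(\delta),\qquad(\Delta-\Delta^{\op})|_\g=\delta+O(\delta^2).
\]
The same holds over $\Bbbk[[\hbar]]$, with topologically free modules and completed tensor products.
\end{theorem}

The unit and counit of $\Q(\g)$ are those of $\U(\g)$, since a diagram containing a cobracket has at least one input and one output.

\section{Post-Lie bialgebras and their quantization}\label{sec:quant}

\subsection{Definition and main properties}

\begin{definition}
A \textbf{post-Lie bialgebra} is a Lie bialgebra $(\g,\delta)$ with a post-Lie product such that, writing $\delta(x)=x'\ot x''$,
\begin{gather}
D_x\in\Der(\g,\delta),\label{eq:C1}\\
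(x'\wt y)\ot(x''\wt z)=0\label{eq:C2}
\end{gather}
for all $x,y,z\in\g$. It is \textbf{normal} if $\delta(\g)\subseteq I^{[2]}$ for some Lie ideal $I\subseteq\ker D$.

A post-Hopf algebra $H$ is \textbf{normal} if $\alpha$ factors through a surjective Hopf algebra map from $H$ to a cocommutative Hopf algebra.

We denote by $\PLBA(R)$ and $\PQUE(R)$ the categories of post-Lie bialgebras and of post-Hopf algebras whose underlying objects lie in $\LBA(R)$ and $\QUE(R)$.
\end{definition}

The name is taken from the outlook of \cite{RSW}. The bialgebras of \cite{LBG} are a different notion.

Let $H\in\QUE(R_n)$ with $n\geq2$. Write $H/\hbar H=\U(\bar\g)$ and $\Delta-\Delta^{\op}\equiv\hbar d$ modulo $\hbar^2$, where $d:\U(\bar\g)\to\U(\bar\g)^{\ot2}$. As in \cite{Drinfeld}, multiplicativity and coassociativity of $\Delta$ give
\begin{equation}\label{eq:d}
d(ab)=d(a)\Delta_0(b)+\Delta_0(a)d(b)
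\end{equation}
and $(\Delta_0\ot\id)d(x)=d(x)_{13}+d(x)_{23}$ for $x\in\bar\g$. Hence $d$ restricts to a $1$-cocycle $\bar\delta:\bar\g\to\Lambda^2\bar\g$. It satisfies the co-Jacobi identity when $n\geq3$.

If $H$ is a post-Hopf algebra, the reduction of $\wp$ restricts to a post-Lie product on $\bar\g$ \cite[Theorem 2.7]{LST}. We call $(\bar\g,\bar\delta,\wt)$ the \textbf{semiclassical limit} of $H$, and we call $H$ a \textbf{quantization modulo $\hbar^n$} of it. A \textbf{formal quantization} is defined in the same way over $\Bbbk[[\hbar]]$.

\begin{proposition}\label{prop:limit}
Every semiclassical limit satisfies \eqref{eq:C1} and \eqref{eq:C2}.
\end{proposition}
\begin{proof}
Let $a,b\in H$ lift $x,y\in\bar\g$. By \eqref{eq:sym}, the element $(\Delta-\Delta^{\op})(a)$ acts by zero on $H\ot H$ through $\alpha\ot\alpha$. The coefficient of $\hbar$ gives \eqref{eq:C2}. Since $\wp$ is a coalgebra map, \eqref{eq:sym} also gives
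\[
(\Delta-\Delta^{\op})(a\wp b)=\bigl(\alpha(a_1)\ot\alpha(a_2)\bigr)(\Delta-\Delta^{\op})(b).
\]
The coefficient of $\hbar$ gives \eqref{eq:C1}.
\end{proof}

\begin{example}\label{ex:normal}
Cocommutative post-Hopf algebras are normal, and so are post-Lie bialgebras with $\delta=0$. Over $\Bbbk$, a post-Lie bialgebra is also normal in the following cases.
\begin{itemize}
\item[1)] The subspace $\ker D$ is a Lie ideal. This covers the whole pre-Lie case, where $\g$ is abelian. Another instance is $\mathfrak{gl}(n)$ with the standard cobracket and $x\wt y=\mathrm{tr}(x)[h,y]$, for a diagonal matrix $h$.
\item[2)] One has $(D\ot\id)\delta=0$. To see this, let $I$ be the largest subspace of $\ker D$ stable under all $D_x$. For $z\in I$, equation \eqref{eq:PL} gives $D_{[x,z]}=-D_{x\wt z}=0$. Thus $I+[\g,I]$ is a stable subspace of $\ker D$, and $I$ is an ideal. The smallest subspace $V$ with $\delta(\g)\subseteq V\ot\g$ lies in $\ker D$ and is stable by \eqref{eq:C1}. Hence $V\subseteq I$.
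\end{itemize}
\end{example}

\subsection{Post-Hopf structures on a deformed enveloping algebra}

Both equivalences rest on the fact that the Guin--Oudom extension can be kept unchanged while the Hopf structure is deformed. Let $\g\in\LBA(R)$. Let $H=(\U(\g),\mu,\Delta)$ be an object of $\QUE(R)$ with the same unit and counit as $\U(\g)$, and assume that
\begin{equation}\label{eq:B}
\text{the biderivations of $H$ are exactly the maps $\widehat\theta$ with $\theta\in\Der(\g,\delta)$.}
\end{equation}
We call a right ideal $N$ of $(\U(\g),\mu_0)$ \textbf{adapted} if $\mu-\mu_0$ takes values in $N$ and $\Delta-\Delta_0$ takes values in $N^{[2]}$.

\begin{proposition}\label{prop:transfer}
Let $\wp:H\ot H\to H$ be a linear map such that $\alpha(N)=0$ for some adapted right ideal $N$. Then $(H,\wp)$ is a post-Hopf algebra if and only if $\wp$ is the Guin--Oudom extension of a post-Lie product on $\g$ satisfying \eqref{eq:C1}.
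\end{proposition}
\begin{proof}
Since $\alpha(N)=0$, we have $\alpha\mu=\alpha\mu_0$ and
\begin{equation}\label{eq:same}
(\alpha\ot\alpha)\Delta=(\alpha\ot\alpha)\Delta_0 .
\end{equation}
For fixed $b$, the map $u\ot v\mapsto\alpha\mu_0(u\ot(v\wp b))$ kills $N^{[2]}$, because $N$ is a right ideal. Therefore $\alpha(a\star b)$ is the same whether $\star$ is computed with $(\mu,\Delta)$ or with $(\mu_0,\Delta_0)$. So \eqref{eq:PH2} holds in $H$ if and only if it holds in $\U(\g)$.

Suppose that $\wp$ is the Guin--Oudom extension of a product satisfying \eqref{eq:C1}. Then \eqref{eq:PH2} holds in $H$. By \eqref{eq:B}, each $\widehat D_x$ is a biderivation of $H$. Hence, for $u\in\U(\g_\wt)$,
\[
\rho(u)\circ\mu=\mu\circ(\rho(u_1)\ot\rho(u_2)),\qquad\Delta\circ\rho(u)=(\rho(u_1)\ot\rho(u_2))\circ\Delta .
\]
We have $\alpha=\rho\phi^{-1}$, and $\phi$ is a coalgebra map for $\Delta_0$. Together with \eqref{eq:same}, these identities give \eqref{eq:PH1} and the comultiplicativity of $\wp$ in $H$. The counit condition is unchanged, and $\alpha$ is invertible by conilpotency.

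Conversely, suppose that $(H,\wp)$ is a post-Hopf algebra, and let $x\in\g$. By \eqref{eq:same}, $(\alpha\ot\alpha)\Delta(x)=\alpha(x)\ot\id+\id\ot\alpha(x)$. Thus $\alpha(x)$ is a biderivation of $H$, and $\alpha(x)=\widehat D_x$ with $D_x\in\Der(\g,\delta)$. Equation \eqref{eq:PH2}, read in $\U(\g)$, becomes
\[
\widehat D_x\circ\alpha(b)=\alpha\bigl(xb+\widehat D_x(b)\bigr).
\]
Taking $b=y\in\g$ and antisymmetrizing gives \eqref{eq:PL}. For general $b$, this is the recursion \eqref{eq:GO}.
\end{proof}

\subsection{The equivalence at first order}

Let $\g\in\LBA(R_2)$. Then $\delta=\hbar\bar\delta$ for a $1$-cocycle $\bar\delta:\bar\g\to\Lambda^2\bar\g$ on $\bar\g=\g/\hbar\g$, and the co-Jacobi identity for $\delta$ is automatic. Let $\U_1(\g)$ be the algebra $\U(\g)$ with the coproduct
\[
\Delta(x)=x\ot1+1\ot x+\tfrac12\delta(x)\qquad(x\in\g).
\]
The cocycle condition makes $\Delta$ well defined, and coassociativity is immediate on generators. We have $\Delta=\Delta_0+\frac\hbar2d$, where $d$ extends $\bar\delta$ by \eqref{eq:d}. The next lemma is the classical first-order part of Theorem~\ref{thm:EK}, in explicit form.

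\begin{lemma}\label{lem:U1}
The functor $\U_1:\LBA(R_2)\to\QUE(R_2)$ is an equivalence, and $\U_1(\g)$ satisfies \eqref{eq:B}.
\end{lemma}
\begin{proof}
In $\U_1(\g)$ we have $\Delta_0=\frac12(\Delta+\Delta^{\op})$ and $\delta=(\Delta-\Delta^{\op})|_\g$. Hopf morphisms and biderivations are therefore compatible with $\Delta_0$, preserve its primitive elements, and are compatible with $\delta$. The converse is checked on generators. This gives full faithfulness and \eqref{eq:B}.

Let $H\in\QUE(R_2)$. Both $\Delta$ and $\Delta^{\op}$ make the algebra $H$ a bialgebra. They agree modulo $\hbar$ and $\hbar^2=0$, so their average does too. By Lemma~\ref{lem:CMM}, the averaged bialgebra is some $\U(\g)$. The module $\g$ is free, being a direct summand of $H$. Then $H=\U_1(\g,\hbar\bar\delta)$.
\end{proof}

\begin{theorem}\label{thm:first}
For every $\g\in\LBA(R_2)$, the Guin--Oudom extension is a bijection from the post-Lie bialgebra structures on $\g$ to the post-Hopf structures on $\U_1(\g)$. It induces an equivalence of categories
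\[
\PLBA(R_2)\simeq\PQUE(R_2).
\]
\end{theorem}
\begin{proof}
Consider first a post-Lie product on $\bar\g$ satisfying \eqref{eq:C1} and \eqref{eq:C2} with respect to $\bar\delta$. Put $\bar N=(\ker D)\U(\bar\g)$. We claim that $d$ takes values in $\bar N^{[2]}$.

For $z\in\ker D$ we have $M_x(zb)=[x,z]_\wt\,b+zM_x(b)$, and $[x,z]_\wt\in\ker D$ by \eqref{eq:PL}. So $M_x$ preserves $\bar N$. By \eqref{eq:C1} and \eqref{eq:d}, we have $d\widehat D_x=(\widehat D_x\ot\id+\id\ot\widehat D_x)d$, and hence
\[
d(M_xb)=\bar\delta(x)\Delta_0(b)+(M_x\ot\id+\id\ot M_x)\,d(b).
\]
The first term lies in $\bar N^{[2]}$ by \eqref{eq:C2}, since we are over a field. The claim follows by induction, starting from $d(1)=0$. Consequently $N=\hbar\bar N$ is adapted for $\U_1(\g)$. It is killed by every $\alpha$ whose reduction modulo $\hbar$ is the Guin--Oudom extension of the given product on $\bar\g$.

If $\wt$ makes $\g$ a post-Lie bialgebra, we apply this to its reduction. Proposition~\ref{prop:transfer} then shows that its extension is a post-Hopf structure on $\U_1(\g)$.

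Conversely, let $\wp$ be a post-Hopf structure on $\U_1(\g)$. Its reduction is a Guin--Oudom extension, by Proposition~\ref{prop:transfer} over $\Bbbk$ with $N=0$. By Proposition~\ref{prop:limit}, the claim applies to this reduction. So Proposition~\ref{prop:transfer} shows that $\wp$ is the extension of a post-Lie product on $\g$ satisfying \eqref{eq:C1}. Condition \eqref{eq:C2} for $\delta=\hbar\bar\delta$ depends only on the reduction, and thus holds as well.

Finally, $\U(f)$ preserves $\wp$ exactly when $f$ preserves $\wt$. The equivalence now follows from Lemma~\ref{lem:U1}.
\end{proof}

\begin{remark}
An infinitesimal post-Hopf structure on $\U(\bar\g)$ in the sense of \cite{RSW} is a post-Hopf structure $\wp+\hbar\bp$ on $R_2\ot_\Bbbk\U(\bar\g)$. This Hopf algebra is $\U_1(\g)$ for $\g=R_2\ot_\Bbbk\bar\g$ and $\delta=0$. Restricting Theorem~\ref{thm:first} to these objects, and to morphisms defined over $\Bbbk$, gives the equivalence of \cite{RSW}.
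\end{remark}

\subsection{The equivalence to all orders}

We return to an arbitrary $R$ and fix $\g\in\LBA(R)$.

\begin{lemma}\label{lem:bider}
The Hopf algebra $\Q(\g)$ satisfies \eqref{eq:B}.
\end{lemma}
\begin{proof}
Put $R'=R[t]/(t^2)$. A linear map $\partial$ is a biderivation if and only if $\id+t\partial$ is an automorphism of $R'\ot\Q(\g)=\Q(R'\ot\g)$. By Theorem~\ref{thm:EK} over $R'$, these automorphisms are the maps $\U(\id+t\theta)=\id+t\widehat\theta$ with $\theta\in\Der(\g,\delta)$.
\end{proof}

The cocommutative quotients of $\Q(\g)$ need not be free over $R$, so Theorem~\ref{thm:EK} does not describe them directly. The next lemma does.

\begin{lemma}\label{lem:quot}
Let $\q$ be any Lie $R$-algebra.
\begin{itemize}
\item[(i)] If $f:\g\to\q$ is a surjective Lie morphism with $(f\ot f)\delta=0$, then $\U(f):\Q(\g)\to\U(\q)$ is a Hopf morphism. Its kernel $(\ker f)\U(\g)$ is adapted.
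\item[(ii)] Every Hopf morphism $F:\Q(\g)\to\U(\q)$ equals $\U(f)$ for a Lie morphism $f$ with $(f\ot f)\delta=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f:\g\to\q$ be a linear map which preserves brackets modulo $\m^n$. Suppose that $(f\ot f)\delta\equiv0$ modulo $\m^{n'}$, where $n'\in\{n,n+1\}$. We claim that every diagram $\Gamma$ with $p$ outputs and $c\geq1$ cobrackets satisfies
\begin{equation}\label{eq:estimate}
f^{\ot p}\circ\Gamma\equiv0\pmod{\m^{\,n'+c-1}} .
\end{equation}
We use induction on the number of operations, noting that a diagram with $c$ cobrackets vanishes modulo $\m^c$. If the last operation is a cobracket, it contributes $\m^{n'}$ and the rest contributes $\m^{c-1}$. If it is a bracket, we move $f$ past it, with an error in $\m^{n+c}$, and apply the inductive hypothesis.

Taking $n$ with $\m^n=0$, we see that in case (i) the tensor powers of $\U(f)$ kill every term $O(\delta)$. This proves (i).

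For (ii), let $f$ be the component $\g\to\q$ of $F$. We show by induction on $n$ that, modulo $\m^n$, the map $f$ preserves brackets, $(f\ot f)\delta\equiv0$, and $F\equiv\Sym(f)$. The case $n=0$ is empty. Assume the statement for $n$. Modulo $\m^{n+1}$, we may then replace $F$ by $\Sym(f)$ whenever it is applied after a term $O(\delta)$. Since $\U(\q)$ is cocommutative, \eqref{eq:estimate} with $n'=n$ gives
\[
0=(F\ot F)(\Delta-\Delta^{\op})|_\g\equiv\Sym(f)^{\ot2}\bigl(\delta+O(\delta^2)\bigr)\equiv(f\ot f)\delta\pmod{\m^{n+1}} .
\]
Now \eqref{eq:estimate} with $n'=n+1$ shows that $F(\mu-\mu_0)$ and $(F\ot F)(\Delta-\Delta_0)$ vanish modulo $\m^{n+1}$. So the reduction of $F$ modulo $\m^{n+1}$ is a Hopf morphism of undeformed enveloping algebras. It preserves primitive elements, and is therefore induced by the Lie morphism $f$ modulo $\m^{n+1}$.
\end{proof}

Over $\Bbbk[[\hbar]]$ we use topologically free modules, and we call an object normal if it is normal modulo $\hbar^n$ for all $n$.

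\begin{theorem}\label{thm:main}
Let $R$ be as in Section~\ref{sec:prelim}, or let $R=\Bbbk[[\hbar]]$. For every $\g\in\LBA(R)$, the Guin--Oudom extension is a bijection from the normal post-Lie bialgebra structures on $\g$ to the normal post-Hopf structures on $\Q(\g)$. It induces an equivalence between the full subcategories of normal objects,
\[
\PLBA(R)^{\mathrm{normal}}\simeq\PQUE(R)^{\mathrm{normal}} .
\]
\end{theorem}
\begin{proof}
Assume first that $R$ is finite-dimensional. Let $\wt$ be a normal structure with ideal $I$, and let $f:\g\to\g/I$ be the projection. By Lemma~\ref{lem:quot}(i), $N=I\,\U(\g)$ is adapted. The Guin--Oudom extension vanishes on $N$, because $I\subseteq\ker D$. By Lemma~\ref{lem:bider} and Proposition~\ref{prop:transfer}, it is a post-Hopf structure on $\Q(\g)$. It factors through $\Q(\g)\to\U(\g/I)$, so it is normal.

Conversely, let $\wp$ be a post-Hopf structure on $\Q(\g)$ such that $\alpha$ factors through a surjection $F$ onto a cocommutative Hopf algebra. The target is conilpotent, so it is some $\U(\q)$ by Lemma~\ref{lem:CMM}. By Lemma~\ref{lem:quot}(ii), $F=\U(f)$ with $(f\ot f)\delta=0$. The map $f$ is surjective because $\Sym(f)$ is, so $\ker F$ is adapted. By Proposition~\ref{prop:transfer}, $\wp$ is the extension of a post-Lie product satisfying \eqref{eq:C1}. The ideal $I=\ker f$ lies in $\ker F$, hence in $\ker D$, and $\delta(\g)\subseteq I^{[2]}$. This gives \eqref{eq:C2} and normality.

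These bijections commute with the reductions $R_{n+1}\to R_n$. Passing to the limit gives the bijection over $\Bbbk[[\hbar]]$.

In both cases, Theorem~\ref{thm:EK} says that every object of $\QUE(R)$ is isomorphic to some $\Q(\g)$, and that the Hopf morphisms $\Q(\g)\to\Q(\g')$ are the maps $\U(f)$ with $f$ a morphism of Lie bialgebras. Such a map preserves $\wp$ exactly when $f$ preserves $\wt$. This proves the equivalence.
\end{proof}

\begin{corollary}\label{cor:quant}
Every normal post-Lie bialgebra over $\Bbbk$, in particular each one in Example~\ref{ex:normal}, has a functorial formal quantization. Every post-Lie bialgebra over $\Bbbk$ has a functorial quantization modulo $\hbar^2$.
\end{corollary}
\begin{proof}
Extend scalars, replace $\delta$ by $\hbar\delta$, and apply Theorems~\ref{thm:main} and~\ref{thm:first} respectively.
\end{proof}

\section{On a second-order obstruction to quantization}\label{sec:obs}

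We now show that without normality the correspondence stops at first order. This section does not use Theorem~\ref{thm:EK}.

\subsection{A quantizable post-Lie bialgebra and its quotient}

Consider the matrix
\[
(a_{ij})=\begin{pmatrix}1&22&-1&-2\\-11&1&-1&-1\\-3&-6&1&0\\-4&-4&0&1\end{pmatrix},
\]
which has determinant $234$. Put $s_{ij}=a_{ij}+a_{ji}$. Then $s_{12}=11$, $s_{13}=-4$, $s_{23}=-7$, $s_{14}=-6$ and $s_{24}=-5$, so that
\begin{equation}\label{eq:sumzero}
s_{12}+s_{1l}+s_{2l}=0\qquad(l=3,4).
\end{equation}
Let $\h$ be the abelian Lie algebra over $\Bbbk$ with basis $h_1,\dots,h_4$, and define a basis of $\h^*$ by $\beta_j(h_i)=a_{ij}$. Let $\tilde\n$ be the free Lie algebra on $e_1,\dots,e_4$, and let $\tilde\g=\h\ltimes\tilde\n$, where $[h,e_j]=\beta_j(h)e_j$. This Lie algebra is graded by the weights $\gamma=\sum\gamma_j\beta_j$, which we identify with elements of $\mathbb{N}^4$. We write $h_\gamma=\sum\gamma_jh_j$.

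The next construction combines the inner action of a Rota--Baxter operator \cite{Goncharov} with the shift of a coideal subalgebra by a character, as used in \cite{HK}.

\begin{proposition}\label{prop:free}
There is a formally quantizable post-Lie bialgebra structure on $\tilde\g$ with
\[
\delta(\h)=0,\qquad\delta(e_i)=h_i\wedge e_i,\qquad x\wt y=-[\pi(x),y].
\]
Here $\pi:\tilde\g\to\h$ is a linear map with $\pi|_\h=\id$, $\pi(e_i)=h_i$ and
\begin{equation}\label{eq:pi}
\pi[x,y]=\pi\bigl([\pi x,y]+[x,\pi y]\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Put $K_i=\exp(\hbar h_i)$. Make $\tilde H=\U(\tilde\g)[[\hbar]]$ a topological Hopf algebra by declaring $\h$ primitive and $\Delta(e_i)=e_i\ot1+K_i\ot e_i$. Its semiclassical cobracket is $\delta$.

Let $C=\U(\h)[[\hbar]]$, and let $T_i$ be the algebra automorphism $h\mapsto h+\beta_i(h)$ of $C$. The formulas
\[
c\cdot h=ch,\qquad c\cdot e_i=T_i(c)\,\frac{K_i-1}{\hbar}
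\]
respect the relations $[h,e_i]=\beta_i(h)e_i$, so they make $C$ a right $\tilde H$-module. It is a module coalgebra, because $\Delta T_i=(T_i\ot\id)\Delta=(\id\ot T_i)\Delta$ and $\Delta(K_i-1)=(K_i-1)\ot1+K_i\ot(K_i-1)$. Hence $\pi_\hbar(a)=1\cdot a$ is a coalgebra map $\tilde H\to C$. Define
\[
a\wp b=S(c_1)\,b\,c_2,\qquad\text{where }c=\pi_\hbar(a).
\]
Since $C$ is cocommutative, $\wp$ is a coalgebra map satisfying \eqref{eq:PH1}. Moreover,
\[
\pi_\hbar(a\star b)=c_1\cdot\bigl(S(c_2)\,b\,c_3\bigr)=\pi_\hbar(b)\,\pi_\hbar(a),
\]
which gives \eqref{eq:PH2}. The map $\alpha$ is invertible by conilpotency modulo each $\hbar^n$.

Let $\pi$ be the restriction to $\tilde\g$ of the reduction of $\pi_\hbar$. The semiclassical limit then has the stated form, and it is a post-Lie bialgebra by Proposition~\ref{prop:limit}. The operators $D_x$ commute and $\ad$ is injective on $\h$. So \eqref{eq:PL} gives $\pi[x,y]_\wt=0$, which is \eqref{eq:pi}.
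\end{proof}

Let $\mathfrak{r}\subseteq\tilde\n$ be the ideal of $\tilde\g$ generated by the ten elements
\begin{gather}
(\ad\,e_i)^{1-s_{ij}}(e_j),\qquad\text{with one of $i,j$ in $\{1,2\}$ and the other in $\{3,4\}$},\label{eq:serre}\\
r_l=s_{2l}[[e_l,e_1],e_2]+s_{1l}[[e_l,e_2],e_1],\qquad l=3,4.\label{eq:cubic}
\end{gather}
For the rest of this section, $\g=\tilde\g/\mathfrak{r}=\h\ltimes\n$.

\begin{proposition}\label{prop:quotient}
The maps $\delta$ and $\pi$ descend to $\g$, and make it a quotient post-Lie bialgebra of $\tilde\g$.
\end{proposition}
\begin{proof}
For $x\in\tilde\n$ of weight $\gamma$, put $\delta'(x)=\delta(x)-h_\gamma\wedge x$. If $y\in\tilde\n$ has weight $\gamma'$, the cocycle condition and \eqref{eq:pi} give
\begin{align}
\delta'[x,y]&=x\cdot\delta'(y)-y\cdot\delta'(x)-\bigl(\gamma(h_{\gamma'})+\gamma'(h_\gamma)\bigr)\,x\wedge y,\label{eq:deltarec}\\
\pi[x,y]&=\gamma'(\pi x)\,\pi y-\gamma(\pi y)\,\pi x,\label{eq:pirec}
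\end{align}
where the dot is the adjoint action. We show that each of the ten generators $r$ satisfies $\delta'(r)=0$ and $\pi(r)=0$. If $r$ has weight $\gamma$ and $\delta'(r)=0$, then \eqref{eq:C2} gives $h_\gamma\wedge\pi(r)=0$. To get $\pi(r)=0$, it then suffices to check that the coefficient in $\pi(r)$ of one $h_j$ with $\gamma_j\neq0$ vanishes.

Let $x_n=(\ad\,e_i)^n(e_j)$. By induction, $\delta'(x_n)=-n(n-1+s_{ij})\,e_i\wedge x_{n-1}$, and the coefficient of $h_j$ in $\pi(x_n)$ is $\prod_{p=0}^{n-1}(a_{ij}+p)$. Both vanish for $n=1-s_{ij}$, since $0\leq-a_{ij}\leq-s_{ij}$.

For the cubic elements, put $\Omega=[e_1,e_2]\wedge e_l+[e_2,e_l]\wedge e_1+[e_l,e_1]\wedge e_2$. By \eqref{eq:deltarec} and \eqref{eq:sumzero},
\[
\delta'[[e_l,e_1],e_2]=s_{1l}\,\Omega,\qquad\delta'[[e_l,e_2],e_1]=-s_{2l}\,\Omega,
\]
so $\delta'(r_l)=0$. By \eqref{eq:pirec}, the coefficient of $h_l$ in $\pi(r_l)$ is
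\[
s_{2l}(a_{21}+a_{2l})a_{1l}+s_{1l}(a_{12}+a_{1l})a_{2l}.
\]
This equals $-84+84$ for $l=3$ and $-120+120$ for $l=4$.

The cocycle condition now gives $\delta(\mathfrak{r})\subseteq\mathfrak{r}^{[2]}$. By \eqref{eq:pirec}, the weight vectors in $\ker\pi$ span an ideal, so $\pi(\mathfrak{r})=0$.
\end{proof}

\begin{lemma}\label{lem:der}
A derivation $\theta$ of $\g$ which is homogeneous of degree $\gamma\in\mathbb{Z}^4\setminus\{0\}$ lies in $\ad(\n)$. If moreover $\theta\in\Der(\g,\delta)$, then $\theta=0$.
\end{lemma}
\begin{proof}
Choose $h\in\h$ with $\gamma(h)=1$. Then $\theta=[\ad_h,\theta]=-\ad_{\theta(h)}$, and $\theta(h)\in\n$ has weight $\gamma$. If $\theta\in\Der(\g,\delta)$, then $\delta(\theta h)=0$. By \eqref{eq:deltarec}, $\delta'(\n)\subseteq\n\ot\n$, so the component of $\delta(\theta h)$ in $\h\ot\n$ is $h_\gamma\ot\theta(h)$. Hence $\theta(h)=0$.
\end{proof}

\subsection{The structure of a quantization modulo $\hbar^3$}

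In this subsection $R=R_3$, and we suppose that $(H,\wp)$ is a quantization of $\g$ modulo $\hbar^3$. We write $\bar\alpha$ for the reduction of $\alpha$, which is the Guin--Oudom action on $\U(\g)$. Extending scalars if necessary, we assume that $\dim_{\mathbb{Q}}\Bbbk\geq4$.

\begin{lemma}\label{lem:graded}
The weight grading of $\U(\g)$ lifts to a Hopf algebra grading $H=\bigoplus_{\gamma\in\mathbb{N}^4}H_\gamma$. After changing $\wp$ by a multiple of $\hbar^2$, we may assume that every $\alpha(a)$ preserves this grading.
\end{lemma}
\begin{proof}
Choose $h\in\h$ such that the $\beta_j(h)$ are linearly independent over $\mathbb{Q}$, and lift it to $\tilde h\in H$. By Lemma~\ref{lem:sym}, $\partial=-(\log\alpha)(\tilde h)$ is a biderivation. It acts as $\ad_h$ on each quotient $\hbar^jH/\hbar^{j+1}H\cong\U(\g)$. Hence $H$ is the direct sum of the generalized eigenspaces $H_\gamma$ of $\partial$, with eigenvalues $\gamma(h)$. They form the required grading.

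We next show that every biderivation of $H$ preserves the grading modulo $\hbar^2$. Its homogeneous components are biderivations. Suppose that a component of nonzero degree equals $\hbar^j\partial'$ with $j\leq1$. Then $\partial'$ is a biderivation of $H/\hbar^2H$, so its reduction modulo $\hbar$ comes from $\Der(\g,\delta)$. This reduction is zero by Lemma~\ref{lem:der}, as required.

Since $\alpha=\exp(\log\alpha)$, we can therefore write $\alpha=\alpha_0+\hbar^2\nu$. Here $\alpha_0(a)$ has degree zero, and the values of $\nu:\U(\g)\to\End(\U(\g))$ have no component of degree zero. Note that $\nu(1)=0$.

Take the parts of nonzero degree in the post-Hopf axioms. From \eqref{eq:PH1} and comultiplicativity, $\nu(x)$ is a biderivation of $\U(\g)$ for each $x\in\g$. It has finitely many homogeneous components, as $\g$ is finitely generated. By Lemma~\ref{lem:der}, $\nu(x)=\ad_{\psi(x)}$ for a unique linear map $\psi:\g\to\n$. From \eqref{eq:PH2} we get
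\begin{equation}\label{eq:nu}
\nu(a\star b)=\nu(a)\bar\alpha(b)+\bar\alpha(a)\nu(b).
\end{equation}
Antisymmetrizing on $\g$ gives $\psi[x,y]_\wt=-[\pi x,\psi y]+[\pi y,\psi x]$.

Put $\psi'=(\id-\pi)\psi$ and $\varrho(x)v=\pi[x,v]-[\pi x,v]$. By \eqref{eq:pi}, $\varrho(x)(v-\pi v)=-(\id-\pi)[\pi x,v]$. Therefore
\[
\psi'[x,y]_\wt=\varrho(x)\psi'(y)-\varrho(y)\psi'(x).
\]
This is the linearization at $\varphi=-\pi$ of the Rota--Baxter identity $[\varphi x,\varphi y]=\varphi([x,y]+[\varphi x,y]+[x,\varphi y])$; compare \cite{RSW}. So $(x,y)\mapsto[-\pi x+t\psi'x,y]$ is a post-Lie product over $\Bbbk[t]/(t^2)$. Write its Guin--Oudom extension as $\bar\alpha+t\alpha_1$. Then $\alpha_1$ solves the linearized post-Hopf axioms on $\U(\g)$. Since $\hbar^3=0$, it follows that $\alpha-\hbar^2\alpha_1$ is again a post-Hopf structure on $H$.

For $x\in\g$, the part of nonzero degree of $\alpha_1(x)=\ad_{\psi'(x)}$ is $\ad_{\psi(x)}$. So the new structure has $\nu(\g)=0$. As $\g$ generates $\U(\g)$ under $\star$, equation \eqref{eq:nu} gives $\nu=0$.
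\end{proof}

For $x$ in a commutative $R_3$-algebra, put
\[
(x)_\hbar=x+\frac\hbar2x^2+\frac{\hbar^2}6x^3 .
\]
This is the truncation of $(\exp(\hbar x)-1)/\hbar$, and it is a unit multiple of $x$. We have
\begin{equation}\label{eq:numbers}
(x+y)_\hbar=(x)_\hbar+\exp(\hbar x)(y)_\hbar,\qquad
\langle x\rangle:=-(x)_\hbar(-x)_\hbar=x^2\Bigl(1+\frac{\hbar^2}{12}x^2\Bigr).
\end{equation}
For a word $w=i_1\cdots i_n$ in the letters $1,2,3,4$, write $e_w=e_{i_1}\cdots e_{i_n}\in\U(\n)$. Given a matrix $(A_{ij})$ over $R_3$, define
\[
\Pi_w=\prod_{p=1}^n\Bigl(t_{i_p}+\sum_{q>p}A_{i_pi_q}\Bigr)_\hbar\ \in R_3[t_1,\dots,t_4].
\]

\begin{lemma}\label{lem:Pi}
There is a matrix $(A_{ij})$ over $R_3$, lifting $(a_{ij})$, with the following property. For every homogeneous relation $\sum_w\bar c_we_w=0$ in $\U(\n)$, there are lifts $c_w\in R_3$ of the $\bar c_w$ such that $\sum_wc_w\Pi_w=0$.
\end{lemma}
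\begin{proof}
We normalize $\wp$ as in Lemma~\ref{lem:graded}. Let $\pr:H\to H_0$ be the Hopf projection onto degree zero, and let
\[
B=\{b\in H\mid b_1\ot\pr(b_2)=b\ot1\}.
\]
This is a graded subalgebra with $\Delta(B)\subseteq H\ot B$, and it is the image of the idempotent $b\mapsto b_1S(\pr(b_2))$, see \cite{Radford}. Hence each $B_\gamma$ is free and $B/\hbar B=\U(\n)$. Each $\alpha(a)$ commutes with $\pr$, and $\wp$ is a coalgebra map, so each $\alpha(a)$ preserves every $B_\gamma$.

The module $B_{\beta_i}$ has rank one. Let $E_i$ be a generator lifting $e_i$. For degree reasons,
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i
\]
with $K_i\in H_0$, and $K_i$ is grouplike by the coalgebra axioms. Since $\delta(e_i)=h_i\wedge e_i$, we have $K_i\equiv1+\hbar h_i$ modulo $\hbar^2$. Put $f_i=\alpha(E_i)$ and $\sigma_i=\alpha(K_i)$. Then $f_i\equiv-\ad_{h_i}$ modulo $\hbar$, and $\sigma_i\equiv\id+\hbar f_i$ modulo $\hbar^2$. Equation \eqref{eq:sym} for $a=E_i$ reads
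\[
(\sigma_i-\id)(b)\ot f_i(c)=f_i(b)\ot(\sigma_i-\id)(c).
\]
Take $c=E_i$, on which $f_i$ acts by a unit because $a_{ii}=1$. We obtain $\sigma_i-\id=\hbar u_if_i$ with $u_i\in1+\hbar R_3$. Replacing $E_i$ by $u_iE_i$, we may assume that $\sigma_i=\id+\hbar f_i$.

The map $x\mapsto(x)_\hbar$ is a bijection of $R_3$, so we can define $A_{ij}$ by $f_i(E_j)=(-A_{ij})_\hbar E_j$. Then $A_{ij}\equiv a_{ij}$ modulo $\hbar$. Put $A_i(\gamma)=\sum_jA_{ij}\gamma_j$. We have $f_i(bc)=f_i(b)c+\sigma_i(b)f_i(c)$. By \eqref{eq:numbers}, every monomial $b$ of weight $\gamma$ in the $E_j$ therefore satisfies
\[
f_i(b)=(-A_i(\gamma))_\hbar\,b,\qquad\sigma_i(b)=\exp(-\hbar A_i(\gamma))\,b .
\]
Equation \eqref{eq:PH2} for $a=K_i$ gives $\alpha(K_ib)=\exp(\hbar A_i(\gamma))\,\sigma_i\alpha(b)$. For $a=E_i$ it then gives
\[
\alpha(E_ib)=f_i\alpha(b)-\alpha\bigl(K_if_i(b)\bigr)=\bigl(f_i+(A_i(\gamma))_\hbar\,\sigma_i\bigr)\alpha(b).
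\]
Now let $c$ be a monomial of weight $\gamma'$, and put $t_i=-A_i(\gamma')$. The operator in the last parentheses acts on $c$ by $(t_i+A_i(\gamma))_\hbar$. By induction on the length of $w$, the monomial $E_w=E_{i_1}\cdots E_{i_n}$ satisfies
\begin{equation}\label{eq:action}
E_w\wp c=\Pi_w\bigl(-A_1(\gamma'),\dots,-A_4(\gamma')\bigr)\,c .
\end{equation}

The $E_w$ of a given weight $\gamma$ span $B_\gamma$ by Nakayama's lemma. As $B_\gamma$ is free, the given relation lifts to a relation $\sum_wc_wE_w=0$. Every monomial $c$ is nonzero modulo $\hbar$, since $\U(\n)$ is a domain. So \eqref{eq:action} shows that $\sum_wc_w\Pi_w$ vanishes at $t_i=-A_i(\gamma')$ for all $\gamma'\in\mathbb{N}^4$. A polynomial over $R_3$ which vanishes on $\mathbb{N}^4$ is zero, and $(A_{ij})$ is invertible. Hence $\sum_wc_w\Pi_w=0$.
\end{proof}

\subsection{The obstruction}

\begin{theorem}\label{thm:obstruction}
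The post-Lie bialgebra $\g$ has no quantization modulo $\hbar^3$, although it is a quotient of the formally quantizable post-Lie bialgebra $\tilde\g$.
\end{theorem}
\begin{proof}
The second assertion is given by Propositions~\ref{prop:free} and~\ref{prop:quotient}. Suppose that $\g$ has a quantization modulo $\hbar^3$, and take $(A_{ij})$ as in Lemma~\ref{lem:Pi}.

Apply the lemma to a relation \eqref{eq:serre}, with $n=1-s_{ij}$, and set $t_i=0$ and $t_j=1$. Then $\Pi_w$ vanishes for every word ending in $i$. The only other word is $i\cdots ij$, and its coefficient is a unit. Therefore $\prod_{p=0}^{n-1}(A_{ij}+pA_{ii})_\hbar=0$. All factors are units except the one with $p=-a_{ij}$. Hence
\begin{equation}\label{eq:rigid}
A_{ij}=a_{ij}A_{ii}\qquad\text{for all pairs $(i,j)$ in \eqref{eq:serre}.}
\end{equation}

Next apply the lemma to $r_l$. For $\{i,j,k\}=\{1,2,l\}$, put $S_i=A_{ij}+A_{ik}$, so that
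\[
\Pi_{ijk}=(t_i+S_i)_\hbar\,(t_j+A_{jk})_\hbar\,(t_k)_\hbar .
\]
By inspection of $(a_{ij})$, all the $A_{ij}$ and $S_i$ occurring here are units. Setting $t_i=t_j=0$ and $t_k=1$ leaves only the two words ending in $k$. Setting $t_j=-S_j$, $t_k=-S_k$ and $t_i=1-S_i$ leaves only the two words starting with $i$. We obtain
\begin{align*}
c_{ijk}\,(S_i)_\hbar\,(A_{jk})_\hbar&=-c_{jik}\,(S_j)_\hbar\,(A_{ik})_\hbar,\\
c_{ijk}\,(-A_{ji})_\hbar\,(-S_k)_\hbar&=-c_{ikj}\,(-A_{ki})_\hbar\,(-S_j)_\hbar .
\end{align*}
Multiply each equation over the three cyclic permutations $(i,j,k)$ of $(1,2,l)$. The factors involving the $S_i$ cancel, and we get
\[
c_+X_+=-c_-Y_+,\qquad c_+Y_-=-c_-X_- .
\]
Here $c_+=c_{12l}c_{2l1}c_{l12}$, $c_-=c_{21l}c_{l21}c_{1l2}$, and
\[
X_\pm=(\pm A_{12})_\hbar(\pm A_{2l})_\hbar(\pm A_{l1})_\hbar,\qquad
Y_\pm=(\pm A_{21})_\hbar(\pm A_{l2})_\hbar(\pm A_{1l})_\hbar .
\]
Expanding \eqref{eq:cubic} shows that $c_+\equiv s_{1l}s_{12}s_{2l}\neq0$ modulo $\hbar$. Hence $X_+X_-=Y_+Y_-$, that is,
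\[
\langle A_{12}\rangle\langle A_{2l}\rangle\langle A_{l1}\rangle=\langle A_{21}\rangle\langle A_{l2}\rangle\langle A_{1l}\rangle\qquad(l=3,4).
\]
Eliminating $\langle A_{12}\rangle/\langle A_{21}\rangle$ between these two equations gives
\begin{equation}\label{eq:cycle}
\langle A_{13}\rangle\langle A_{32}\rangle\langle A_{24}\rangle\langle A_{41}\rangle
=\langle A_{14}\rangle\langle A_{42}\rangle\langle A_{23}\rangle\langle A_{31}\rangle .
\end{equation}
By \eqref{eq:rigid}, both $A_{13}A_{32}A_{24}A_{41}$ and $A_{14}A_{42}A_{23}A_{31}$ equal the unit $24A_{11}A_{22}A_{33}A_{44}$. Divide \eqref{eq:cycle} by its square and use \eqref{eq:numbers}. We find
\[
1+\frac{\hbar^2}{12}(1+36+1+16)=1+\frac{\hbar^2}{12}(4+16+1+9).
\]
This says that $2\hbar^2=0$ in $R_3$, a contradiction.
\end{proof}

By an \textbf{identity} we mean the vanishing of a linear combination of maps $\g^{\ot p}\to\g^{\ot q}$ built from the bracket, the cobracket, the post-Lie product and permutations.

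\begin{corollary}
The equivalence of Theorem~\ref{thm:first} does not lift to any functor $\PLBA(R_3)\to\PQUE(R_3)$. Moreover, the class of formally quantizable post-Lie bialgebras is not defined by identities.
\end{corollary}
\begin{proof}
A lift would send $(R_3\ot_\Bbbk\g,\hbar\delta)$ to a quantization of $\g$ modulo $\hbar^3$. An identity which holds in all formally quantizable post-Lie bialgebras holds in $\tilde\g$, and hence in its quotient $\g$.
\end{proof}

\section{Outlook}\label{sec:outlook}

Two questions are not settled by our results.

\textbf{The finite-dimensional case}: the Lie algebra $\g$ of Section~\ref{sec:obs} has finite-dimensional weight spaces but infinite dimension. We do not know whether every finite-dimensional post-Lie bialgebra has a formal quantization.

\textbf{Quantization beyond normality}: normality passes to quotients, so $\tilde\g$ is not normal, by Corollary~\ref{cor:quant} and Theorem~\ref{thm:obstruction}. Normality is therefore sufficient but not necessary for quantizability. It would be interesting to express the obstruction of Theorem~\ref{thm:obstruction} as a class in the cohomology of \cite{LazST}, defined for every post-Lie bialgebra.

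\end{document}
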